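\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Hc{\mathscr{H}_\infty}
\newcommand\Cc{\mathscr{C}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title[The Hardy constant of concave means]
{A short proof of the formula for \\ the Hardy constant of concave means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The purpose of this note is to give a short proof of the theorem of P\'ales and Pasteczka which determines the
best constant $C$ in the inequality
\[
  \sum_{n=1}^\infty M(x_1,\dots,x_n)\le C\sum_{n=1}^\infty x_n
\]
when $M$ is an increasing, symmetric, repetition invariant and Jensen concave mean. Kedlaya's mixed-mean
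inequality, on which the earlier proofs rest, is not needed. We sort the sequence and apply Jensen's inequality
once, to the rows of the matrix $(x_{\ceil{jk/n}})_{k,j=1}^n$.
\end{abstract}

\maketitle

\section{Introduction}

The classical inequalities of Hardy, Carleman and Knopp (see \cite{HarLitPol34}) say that, if $M$ is the power mean
of order $p<1$, then
\begin{equation}\label{H}
  \sum_{n=1}^\infty M(x_1,\dots,x_n)\le C\sum_{n=1}^\infty x_n
\end{equation}
for every positive summable sequence $(x_n)$. The optimal constant is $(1-p)^{-1/p}$, to be read as $e$ when $p=0$.

P\'ales and Persson \cite{PalPer04} studied \eqref{H} for general \emph{means}, that is, for functions
$M\colon\bigcup_{n=1}^\infty\R_+^n\to\R_+$, where $\R_+:=(0,\infty)$, whose value always lies between the smallest
and the largest argument. The least $C\in[0,\infty]$ for which \eqref{H} holds for all positive summable sequences
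is the \emph{Hardy constant} $\Hc(M)$, and $M$ is a \emph{Hardy mean} when this constant is finite. The following
result is the main theorem of P\'ales and Pasteczka \cite[Theorem~3.4]{PalPas16}. Its hypotheses are explained in
Section~2.

\begin{thm}\label{thm:main}
If a mean $M$ on $\R_+$ is increasing, symmetric, repetition invariant and Jensen concave, then
\[
  \Hc(M)=\Cc(M):=\sup_{y>0}\,\liminf_{n\to\infty}\,\frac ny\,M\Big(\frac y1,\frac y2,\dots,\frac yn\Big).
\]
In particular, $M$ is a Hardy mean exactly when $\Cc(M)<\infty$.
\end{thm}

The estimate $\Hc(M)\ge\Cc(M)$ comes from testing \eqref{H} on harmonic sequences, and the difficulty lies in the
opposite one. All the proofs of it that we have found first establish the mixed-mean inequality
\begin{equation}\label{K}
  \frac1n\sum_{k=1}^n M(x_1,\dots,x_k)
  \le M\Big(x_1,\frac{x_1+x_2}2,\dots,\frac{x_1+\cdots+x_n}n\Big),
\end{equation}
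which Kedlaya \cite{Ked94} proved for the geometric mean. In \cite{PalPas16} this is done with an $n!\times n!$
matrix built from Kedlaya's hypergeometric coefficients, six properties of which are quoted from \cite{Ked94}. The
same matrix is used in \cite{ChuPalPas19,Pas21}. A second proof results from \cite{PalPas18,PalPas19}, where
weighted means are treated. There \eqref{K} is obtained by telescoping a recursive inequality, and each step is
proved by distributing the entries and their partial arithmetic means, in prescribed proportions, over the blocks of
a square.

Our purpose is to prove Theorem~\ref{thm:main} without \eqref{K}. We show that, for nonincreasing sequences, it is
enough to look at the $n\times n$ matrix with entries $x_{\ceil{jk/n}}$. Its $k$th row has the mean
$M(x_1,\dots,x_k)$ whenever $k$ divides $n$, and its $j$th column has average at most $\frac1j\sum_i x_i$. No
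combinatorial identity and no recursion occurs, and the only result quoted in the proof is Jensen's inequality with
equal weights. The argument does not recover \eqref{K}, which is of independent interest.

The underlying idea has a precedent for the classical inequality. Ingham's proof (see
\cite[p.~243]{HarLitPol34}) writes the Hardy operator as an average of dilations and applies Minkowski's inequality.
Lef\`evre \cite{Lef20} carried this out directly for sequences, and Huang \cite{Hua23} isolated the discrete change
of variable involved. Our matrix is a finite version of this device, and the column estimate \eqref{col} plays the
part of the change of variable. What is added here is that repetition invariance makes the device work for an
abstract mean, with no integral, norm or homogeneity available.

\section{Means and their basic properties}

A mean $M$ is \emph{increasing} if it is nondecreasing in every argument, and \emph{symmetric} if permuting the
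arguments does not change its value. It is \emph{repetition invariant} if repeating every argument the same number
of times does not change its value, that is, if
\[
  M\big((x_{\ceil{j/q}})_{j=1}^{qk}\big)=M(x_1,\dots,x_k)\qquad(k,q\in\N,\ x\in\R_+^k).
\]
It is \emph{Jensen concave} if $M(u)+M(v)\le 2M\big(\frac{u+v}2\big)$ for all vectors $u,v$ of the same length. By
Jensen's inequality (see, e.g., \cite[Chapter~5]{Kuc85}), we then have
\begin{equation}\label{J}
  M(v_1)+\cdots+M(v_n)\le n\,M\Big(\frac{v_1+\cdots+v_n}n\Big)
\end{equation}
for any $n$ vectors of the same length. Throughout, we abbreviate
\[
  h_n(y):=M\Big(\frac y1,\frac y2,\dots,\frac yn\Big)\qquad(n\in\N,\ y>0).
\]

The terms of a positive summable sequence $x$ tend to zero, so they can be listed in nonincreasing order. The
resulting sequence $x^*$ has the same sum as $x$. We need two simple observations. Versions of both appear in
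\cite{PalPas19}, and the first is also used in \cite[Proposition~3.2]{PalPas16}.

\begin{lem}\label{lem:basic}
Let $M$ be an increasing mean.
\begin{enumerate}[\rm(i)]
\item If $M$ is symmetric, then $M(x_1,\dots,x_k)\le M(x_1^*,\dots,x_k^*)$ for every positive summable sequence $x$
and every $k\in\N$.
\item If $M$ is repetition invariant, then $h_n(y)\le h_N(y)$ whenever $n\ge N$ and $y>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), note that the $i$th largest of $x_1,\dots,x_k$ is at most $x_i^*$. For (ii), we have
$\ceil{j/N}\ge\ceil{j/n}$, and so
\[
  h_n(y)=M\big((y/\ceil{j/N})_{j=1}^{nN}\big)\le M\big((y/\ceil{j/n})_{j=1}^{nN}\big)=h_N(y).\qedhere
\]
\end{proof}

\section{Main Results}

The next proposition takes the place of Kedlaya's inequality.

\begin{prop}\label{prop:table}
Let $M$ be an increasing, repetition invariant and Jensen concave mean, and let $x$ be a nonincreasing positive
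sequence with finite sum $y$. Then, for every $n\in\N$,
\[
  \sum_{k\mid n}M(x_1,\dots,x_k)\le n\,h_n(y),
\]
where $k$ runs over the positive divisors of $n$.
\end{prop}

\begin{proof}
Repeat every term of $x$ exactly $n$ times, that is, put $z_i:=x_{\ceil{i/n}}$. The sequence $z$ is nonincreasing
and has sum $ny$. Consider the matrix $(z_{jk})_{k,j=1}^n$, where $jk$ denotes the product of $j$ and $k$. Its rows
are
\[
  v_k:=(z_k,z_{2k},\dots,z_{nk})\qquad(k=1,\dots,n).
\]
If $n=qk$ with $q\in\N$, then $z_{jk}=x_{\ceil{j/q}}$. Hence $M(v_k)=M(x_1,\dots,x_k)$ for every divisor $k$ of $n$.

As for the columns, $z_{jk}$ is the smallest of the $j$ terms $z_{j(k-1)+1},\dots,z_{jk}$. Summing over $k$, we get
\begin{equation}\label{col}
  j\,(z_j+z_{2j}+\cdots+z_{nj})\le z_1+z_2+\cdots+z_{nj}\le ny.
\end{equation}
Thus the $j$th coordinate of $(v_1+\cdots+v_n)/n$ is at most $y/j$. Since $M$ is positive and increasing, \eqref{J}
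gives
\[
  \sum_{k\mid n}M(x_1,\dots,x_k)\le\sum_{k=1}^nM(v_k)
  \le n\,M\Big(\frac{v_1+\cdots+v_n}n\Big)\le n\,h_n(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\Hc(M)\le\Cc(M)$. Let $x$ be a positive sequence with finite sum $y$. By
Lemma~\ref{lem:basic}(i), we may suppose that $x$ is nonincreasing. Given $m,N\in\N$, let $n$ be the multiple of
$m!$ with $N\le n<N+m!$. The numbers $1,\dots,m$ divide $n$, so Proposition~\ref{prop:table} and
Lemma~\ref{lem:basic}(ii) yield
\[
  \sum_{k=1}^m M(x_1,\dots,x_k)\le n\,h_n(y)\le\Big(1+\frac{m!}N\Big)N\,h_N(y).
\]
The lower limit of the right hand side as $N\to\infty$ is at most $\Cc(M)\,y$. As $m$ is arbitrary, \eqref{H} holds
with $C=\Cc(M)$.

The converse is the usual test on harmonic sequences, as in \cite[Theorem~3.3]{PalPas16}. Suppose that
$\Hc(M)<\infty$, and take $y>0$ and $c<\liminf_{n\to\infty}nh_n(y)/y$. Then $h_n(y)\ge cy/n$ for all $n$ from some
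$n_0$ on. For $N\ge n_0$, apply \eqref{H} to the sequence with $x_n:=y/n$ for $n\le N$ and $x_n:=y/2^n$ for $n>N$.
This gives
\[
  cy\sum_{n=n_0}^N\frac1n\le\sum_{n=1}^Nh_n(y)\le\Hc(M)\,y\,\Big(1+\sum_{n=1}^N\frac1n\Big).
\]
Dividing by $y\sum_{n=1}^N1/n$ and letting $N\to\infty$, we obtain $c\le\Hc(M)$. Therefore $\Cc(M)\le\Hc(M)$.
\end{proof}

\section{Applications}

The proof of Theorem~\ref{thm:main} is now complete. We add two by-products of the method.

\subsection{Nonsymmetric means}

Symmetry served only to sort the sequence, and the test sequences in the second half of the proof are nonincreasing.
So the same proof establishes the following statement.

\begin{cor}\label{cor:nonsym}
Let $M$ be an increasing, repetition invariant and Jensen concave mean. Then $\Cc(M)$ is the least constant $C$
for which \eqref{H} holds for all nonincreasing positive summable sequences.
\end{cor}

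For example, the mean $M(x_1,\dots,x_n):=x_{\ceil{2n/3}}$ is increasing and linear. It is repetition invariant
because $\ceil{\ceil{t}/q}=\ceil{t/q}$ for $t>0$ and $q\in\N$. Here $\Cc(M)=\frac32$, while the left hand side of
\eqref{H} equals $x_1+2x_2+x_3+2x_4+\cdots$, so that $\Hc(M)=2$. Hence symmetry cannot be dropped from
Theorem~\ref{thm:main}. Moreover, at the vector $(2,2,1,1)$ inequality \eqref{K} would read $\frac74\le\frac53$.
Thus Corollary~\ref{cor:nonsym} covers means for which Kedlaya's inequality fails even on nonincreasing vectors.

\subsection{The Hardy constant as a limit}

For homogeneous means, the next formula is \cite[Corollary~3.5]{PalPas16}. It is known that homogeneity can be
bypassed by passing to the homogenization of $M$ (see the account in \cite[Section~2.1]{Pas21}). The argument below
works with $M$ itself.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main},
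\[
  \Hc(M)=\lim_{n\to\infty}n\,M\big(1,\tfrac12,\dots,\tfrac1n\big).
\]
\end{cor}

\begin{proof}
Put $p_n(y):=nh_n(y)/y$ and $P:=\sup\{p_n(s): n\in\N,\ s>0\}$. It suffices to show that $p_N(y)\to P$ as
$N\to\infty$, for every $y>0$.

Each function $h_n$ is increasing and Jensen concave, hence concave, and $0<h_n(y)\le y$. Consequently $h_n(y)/y$ is
nonincreasing in $y$. Furthermore, for $r\in\N$ and $s>0$, we have $rs/j\ge s/\ceil{j/r}$, and so
$h_{rn}(rs)\ge h_n(s)$ by repetition invariance. (The case $r=2$ of this comparison is used in \cite{Pas18}.)

Now fix $y,s>0$ and $n\in\N$, and let $N$ be so large that $r:=\ceil{N/n}$ satisfies $rs\ge y$. By
Lemma~\ref{lem:basic}(ii) and the two facts above,
\[
  p_N(y)\ge N\,\frac{h_{rn}(y)}y\ge N\,\frac{h_{rn}(rs)}{rs}\ge\frac N{rn}\,p_n(s).
\]
Since $N/(rn)\to1$ as $N\to\infty$, it follows that $\liminf_{N\to\infty}p_N(y)\ge p_n(s)$. Taking the supremum over
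$n$ and $s$, and recalling that $p_N(y)\le P$, we conclude that $p_N(y)\to P$.
\end{proof}

\end{document}
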